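\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\begin{document}
\begin{center}
{\large\bf Cosmic Expansion With A Decaying Cosmological Constant\\
And Without Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

In a flat Friedmann universe the law $\Lambda=\beta\ddot R/R$ gives $R=t^n$ and
$\Lambda=\lambda/t^2$. We impose the second relation covariantly and drop
homogeneity and isotropy. For freely falling dust and $\beta>3$, every solution on
the three-torus that has nonnegative density and reaches back to $t=0$ is the
accelerating Friedmann solution. No smallness is assumed. In any topology, the
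minimum age $H^{-1}$ holds on average along every eternal world line. For a fluid
with $p=(\gamma-1)\rho$ and $1<\gamma\le2$, we prove that the Friedmann solution
on the torus is nonlinearly stable to the future for every $\beta>3$. It is also
stable in the decelerating range $\max\{3/5,\,2/(\gamma+2)\}<n<1$. Vorticity and
gravitational waves are allowed, and radiation and stiff matter are included.

\sect{1. INTRODUCTION}

One response to the smallness of the cosmological constant is to let the vacuum
decay into matter. Arbab [1] studied the law $\Lambda=\beta\ddot R/R$, which had
been proposed in [2], for a flat Friedmann universe of dust. He found
$\Lambda\propto t^{-2}$ and the age $t=nH^{-1}$, with $n=(\beta-2)/(\beta-3)$.
For $\beta>3$ the expansion accelerates and the age exceeds $H^{-1}$. The laws
$\Lambda\propto H^2$ and $\Lambda\propto\rho$ have the same solutions [3].
Covariant models came later. They include the interacting vacuum with geodesic
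dark matter [4,5], and models in which the vacuum energy depends on a clock field
of unit gradient [6,7]. These have been studied mainly through homogeneous
dynamics [8], linear perturbations and spherical collapse. We know of no global
nonlinear result for them without symmetry.

Such results do exist for a conserved fluid. With constant $\Lambda>0$, the
Friedmann solution is stable for $1\le\gamma\le4/3$ [9--11]. For $4/3<\gamma<2$,
Rendall [12] predicted an instability. It has been proved on a fixed background
[13] and observed numerically with gravity [14]. On a fixed decelerating
background $R=t^n$, radiation forms shocks [15]. For $1<\gamma<4/3$ the fluid is
stable there exactly when $n>2/(6-3\gamma)$ [16,17]. With gravity, stable
decelerating solutions on the torus are known when a scalar field drives the
expansion [18]. Bernhardt, Fajman and Wyatt [19] recently proved stability for a
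polytrope with $n=2/3$, which they note is the slowest rate among the known
stable spatially compact models.

Here we remove the symmetry assumptions from the conclusions of [1]. For dust
they turn out to follow from the decay law and the topology (Theorem 1). For a
fluid with pressure we prove nonlinear stability (Theorem 2). The result covers
every sound speed up to that of light. It also covers decelerating universes with
a linear equation of state, including some with $n<2/3$ for each $\gamma>1$.

Corrected energies go back to [20]. Their use for fluids, and the separate
treatment of spatial averages, are taken from [16,18,19]. The link between
scalar curvature, topology and past singularities is known for constant
$\Lambda$ [21].

\sect{2. THE MODEL}

We set $8\pi G=1$. Let $t$ be a scalar field with unit timelike gradient, and
let $N=-\nabla t$ be future directed. The field equations are
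\begin{equation}
G_{\mu\nu}+\Lambda{\bf g}_{\mu\nu}=T_{\mu\nu}
=\gamma\rho u_\mu u_\nu+(\gamma-1)\rho\,{\bf g}_{\mu\nu},
\qquad \Lambda=\frac{\lambda}{t^2}.\tag{1}
\end{equation}
The Bianchi identity gives
\begin{equation}
\nabla_\mu T^{\mu\nu}=\frac{2\lambda}{t^3}N^\nu .\tag{2}
\end{equation}
Thus matter is created at rest with respect to the clock $t$. The curves of $N$
are geodesics, and coordinates that follow them give
\begin{equation}
{\bf g}=-dt^2+g_{ij}(t,\cdot)\,dx^idx^j .\tag{3}
\end{equation}
Let $K=\frac12\partial_tg$, viewed as an endomorphism. The local Hubble rate $H$
and the local scale factor $\ell$ are defined by $H=\frac13\tr K=\dot\ell/\ell$.

For any flat metric $h_0$ and any $n>0$ there is the solution
\begin{equation}
g=R^2h_0,\quad R=t^n,\quad u=N,\quad \rho=\rho_b=\frac{2n}{\gamma t^2},\quad
\lambda=3n^2-\frac{2n}{\gamma}.\tag{4}
\end{equation}
It obeys $\Lambda=\beta\ddot R/R$ when
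\begin{equation}
n=1+\frac{3\gamma-2}{\gamma(\beta-3)} .\tag{5}
\end{equation}
For $\gamma=1$ this is the solution of [1]. The range $\beta>3$ is $n>1$. The
range $\beta<0$ is $2/(3\gamma)<n<1$, where $\Lambda$ is positive but the
expansion decelerates. No finite $\beta$ gives $n=1$.

Away from homogeneity a decay law needs a covariant meaning. Eq.(1) adopts the
integrated form of the law, eq.(11) of [1]. For the solutions of Theorem 2, the
differential form $\Lambda=\beta\ddot\ell/\ell$ is recovered at late times.
From now on $\tau=\ln t$, and a prime denotes $t\partial_t$.

\sect{3. A DUST MODEL WITH CONSTANT OR VARIABLE $G$}

Let $\gamma=1$ and let the dust fall freely. Then eq.(2) forces $u=N$. This also
covers the model of [1] with variable $G$ and conserved dust, if $\rho$ is read
as $8\pi G\rho$.

\medskip\noindent{\bf Theorem 1.} {\it Let $\beta>3$. Consider a smooth solution
of the form (3) on $(0,T)\times M$, with $T\le\infty$, $u=N$ and $\rho\ge0$.

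(i) At every point, $H\le n/t$ and $\rho\ge2n/t^2$.

(ii) If $T=\infty$, there is $C=C(n)$ such that, along every world line and for
all $t_1<t_2$,
$$C^{-1}\,t_2/t_1\le\ell(t_2)/\ell(t_1)\le(t_2/t_1)^n .$$

(iii) If $M$ is closed and carries no metric of positive scalar curvature, for
example if $M=\mathbb T^3$, then the solution is (4).}

\medskip\noindent{\it Proof.} Along a world line put $\Theta=3tH$, $\mu=t^2\rho$
and $s=t^2|K-HI|^2\ge0$. Let $S_g$ be the scalar curvature of $g$. The
Raychaudhuri equation, eq.(2) and the Gauss equation read
\begin{gather}
\Theta'=\Theta-\tfrac13\Theta^2+\lambda-\tfrac12\mu-s,\qquad
\mu'=(2-\Theta)\mu+2\lambda,\tag{6}\\
t^2S_g=2\mu+2\lambda+s-\tfrac23\Theta^2 .\tag{7}
\end{gather}
Since $\lambda=3n^2-2n$, we have the factorization
$$P(\Theta):=\Theta-\frac{\Theta^2}3+\lambda-\frac{\lambda}{\Theta-2}
=-\frac{(\Theta-3)(\Theta-3n)(\Theta+3n-2)}{3(\Theta-2)} .$$

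(i) Suppose that $\Theta'\le\Theta-\Theta^2/3+a$ for a constant $a$. Then $\Theta$
cannot take a value above $3/2$ at which the right side is negative. If it did,
it would blow up backwards at a finite $\tau$. With $a=\lambda$, this shows that
$\Theta^*=\sup\Theta$ is finite.

Next, let $\Theta\le A$ with $A>2$. By eq.(6),
$(\mu-2\lambda/(A-2))e^{(A-2)\tau}$ is nondecreasing. Its limit at $-\infty$ is
nonnegative because $\mu\ge0$. Hence $\mu\ge2\lambda/(A-2)$.

If $\Theta^*>3n$, take $A=\Theta^*$ and $a=\lambda-\lambda/(\Theta^*-2)$. Since
$P(\Theta^*)<0$, values close to $\Theta^*$ are excluded, which is a
contradiction. So $\Theta\le3n$, and $A=3n$ gives $\mu\ge2n$.

(iii) By (i), $\Theta'\le-\frac13(\Theta-3n)(\Theta+3n-3)$. A value
$\Theta\le-3n$ therefore leads to blow-up within a $\tau$-interval that depends
only on $n$. So $\Theta>-3n$ everywhere for all small $t$, and for all $t$ if
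$T=\infty$.

On any slice where $\Theta>-3n$, eq.(7) and (i) give
$t^2S_g\ge4n+2\lambda+s-6n^2=s\ge0$. On a closed three-manifold with no metric of
positive scalar curvature, every metric with $S_g\ge0$ is flat [22]. The torus is
such a manifold [23]. The slice is thus flat, and on it $s=0$, $\mu=2n$ and
$\Theta=3n$.

The set of such $t$ is nonempty and open. It is also closed, since it is the set
on which $\Theta\equiv3n$. Hence $K=(n/t)I$ for all $t$, which gives (4).

(ii) The upper bound follows from (i). We now have $|\Theta|\le3n$. Over a unit
$\tau$-interval, $\mu$ falls at most by the factor $e^{3n-2}$. Meanwhile
$\Theta'\le\frac34+\lambda-\mu/2$, and $\Theta$ changes by at most $6n$. So
$2n\le\mu\le C(n)$.

Average the equations for $\ln\mu$ and $\Theta$ over a $\tau$-interval of length
$l$. Jensen's inequality gives
$$\langle\Theta\rangle-2\ge\frac{2\lambda}{\langle\mu\rangle}-\frac Cl,\qquad
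\frac{\langle\mu\rangle}2\le\langle\Theta\rangle
-\frac{\langle\Theta\rangle^2}3+\lambda+\frac Cl .$$
For large $l$, $\langle\Theta\rangle-2$ is thus bounded away from zero, and
$P(\langle\Theta\rangle)\ge-C/l$. On $(2,3]$ we have
$P(\Theta)\le-3n(n-1)(3-\Theta)$. Hence $\langle\Theta\rangle\ge3-C/l$. For
bounded $l$ this is trivial. Since
$\ln(\ell(t_2)/\ell(t_1))=l\langle\Theta\rangle/3$, the lower bound follows.
\hfill$\square$

\medskip
Part (ii) says that $1\le tH\le n$ on average over $\ln t$, up to an error
$O(1/l)$. This extends the minimum age of [1] to inhomogeneous universes. The
closed Friedmann solution with radius $t/\sqrt{\lambda-1}$ and $\rho=2\lambda/t^2$
has $tH=1$. So both exponents in (ii) are sharp, and (iii) fails on the
three-sphere.

\sect{4. A MODEL WITH PRESSURE}

Now let $1<\gamma\le2$ and $M=\mathbb T^3$. The fluid may move relative to $N$
and may rotate. Write
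$$h=R^{-2}g,\qquad \ep=t/R=t^{1-n},\qquad X=tK-nI,\qquad x=\tr X,\qquad
\rho=\rho_be^\delta .$$
We use $h$-orthonormal frames $e_I$ transported by $e_I'=-X_{IJ}e_J$, and primes
act on frame components. Put $u=\Gamma N+v_Ie_I/R$, so that $\Gamma^2=1+|v|^2$.
Define
$$n_*=\max\Big\{\frac35,\ \frac2{\gamma+2}\Big\},\qquad
r_*=\begin{cases}n-1,&n>1,\\
\min\{2n-1,\ 5n-3,\ \tfrac32(\gamma+2)n-3\},&n<1.\end{cases}$$

\medskip\noindent{\bf Theorem 2.} {\it Let $n>1$ or $n_*<n<1$. Fix $h_0$, $t_0>0$
and $0<r<r_*$. There are $\eta_0>0$ and $C$ with the following property. Take any
smooth $(g,K)$ at $t=t_0$ within $\eta\le\eta_0$ of the data of (4) in
$H^6\times H^5$, and determine $(\rho,u)$ from the constraints. Then the solution
is smooth for all $t\ge t_0$, its causal geodesics are future complete, and
\begin{equation}
|tK-nI|+|\delta|+|v|\le C\eta\,t^{-r}.\tag{8}
\end{equation}
The metric $t^{-2n}g$ converges in $C^2$, and the limit is flat if $n<1$.
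Uniformly in space, $tH\to n$ and $\Lambda\ell/\ddot\ell\to\beta$.}

\medskip
By eq.(5), the theorem covers $\beta>3$ and $\beta<\beta_*$, where
$$\beta_*=-\frac{4(\gamma-1)}{\gamma^2}\quad(\gamma\le\tfrac43),\qquad
\beta_*=\frac5\gamma-\frac92\quad(\gamma\ge\tfrac43).$$
The proof occupies this section and the next two.

\medskip\noindent{\it The equations.} From here on $\nabla$,
$\Delta=\nabla^I\nabla_I$, $\Ric$ and $dV$ refer to $h$. Put
$$Y=\ep\,\Ric,\qquad c=\sqrt{\gamma-1},\qquad b=3\gamma n-2,\qquad
\nu=(3\gamma-2)n/\gamma .$$
The spatial, Raychaudhuri, Gauss and Codazzi parts of eq.(1) are
\begin{align}
X'&=-\ep Y-(3n-1)X-nxI+\tfrac{(2-\gamma)n}{\gamma}(e^\delta-1)I
-xX+2ne^\delta v\otimes v,\tag{9}\\
x'&=-(2n-1)x-\nu(e^\delta-1)-|X|^2-2ne^\delta|v|^2,\tag{10}\\
\ep\,\tr Y&=\tfrac{4n}\gamma(e^\delta-1)-4nx+4ne^\delta|v|^2+|X|^2-x^2,\tag{11}\\
\ep(\dv X-\nabla x)&=-2ne^\delta\Gamma v .\tag{12}
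\end{align}
Near zero, eqs.(11) and (12) determine $(\delta,v)$ pointwise by the inverse
function theorem. This is why $(g,K)$ can be prescribed freely.

Let $*$ denote a contraction with constant coefficients. In three dimensions the
full curvature is linear in $\Ric$. Since $\partial_\tau h=2X$, we have
$dV'=x\,dV$ and
$$(\nabla\Phi)'=\nabla\Phi'+X*\nabla\Phi+\nabla X*\Phi$$
for any tensor $\Phi$. The variation of $\Ric$ is
$-\Delta X-\nabla\nabla x+2\,{\rm sym}\nabla\dv X+\Ric*X$. By eq.(12),
\begin{equation}
Y'=(1-n)Y-\ep\Delta X+\ep\nabla\nabla x
-4n\,{\rm sym}\nabla(e^\delta\Gamma v)+X*Y .\tag{13}
\end{equation}
The projections of eq.(2) along $u$ and orthogonal to $u$ are
\begin{gather*}
\Gamma\delta'+\ep v\cdot\nabla\delta+\gamma(v\cdot v'/\Gamma+\ep\,\dv v)
=\Gamma[b(e^{-\delta}-1)-\gamma x],\\
\gamma(\Gamma v'+\ep v\cdot\nabla v)
+c^2[\ep\nabla\delta+v(\Gamma\delta'+\ep v\cdot\nabla\delta)]
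=-\Gamma[(\gamma n-2c^2+be^{-\delta})v+\gamma Xv].
\end{gather*}
Multiply the first by $c/\gamma$ and the second by $\Pi/\gamma$, where
$\Pi=I-vv^T/\Gamma^2$. For $y=c\delta/\gamma$ and $z=(y,v)$ this gives the
symmetric system
\begin{gather}
A^0z'+\ep A^I\nabla_Iz=\big(-by-cx+\varphi(y),\ -(4n-2)v\big)+B(z,X)v,\tag{14}\\
A^0=\begin{pmatrix}\Gamma&cv^T/\Gamma\\ cv/\Gamma&\Gamma\Pi\end{pmatrix},\qquad
A^I=\begin{pmatrix}v_I&ce_I^T\\ ce_I&v_I\Pi\end{pmatrix}.\notag
\end{gather}
Here $\varphi$ and $B$ are smooth, $\varphi=O(y^2)$ and $B(0,0)=0$. At $v=0$ we
have $A^0=I$ and $A^I\nabla_Iz=c(\dv v,\nabla y)$.

\medskip\noindent{\it Local existence.} Work in wave coordinates, and add to the
Einstein--Euler equations the transport equations ${\bf\nabla}_NN=0$ and
$N(t)=1$. Initially $N$ is the unit normal and $t=t_0$. The new sources contain
$t$ and $N$ undifferentiated. The system for
$({\bf g},\partial{\bf g},\rho,u,N,t)$ is therefore symmetric hyperbolic. The
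Gauss lemma shows that $-N$ is the gradient of $t$. So $T-\Lambda{\bf g}$ is
conserved, and the gauge propagates in the usual way [24].

Smooth data thus have a unique smooth development. Its duration is bounded below
in terms of the $H^4\times H^3\times H^3\times H^3$ norm of $(g,K,\rho,u)$ and
positive lower bounds for $g$, $\rho$ and $t$. Following the flow of $N$ brings
it to the form (3).

\medskip\noindent{\it Reduction to one estimate.} Let $(\cdot,\cdot)$ and
$\|\cdot\|$ be the $L^2(dV)$ product and norm. Put
$\|\Phi\|_k^2=\sum_{j\le k}\|\nabla^j\Phi\|^2$ and
$$\cN=\|X\|_4+\|Y\|_3+\|z\|_4+\ep\|\nabla y\|_3+\ep\|v\|_4 .$$
Assume that, on some interval $[t_0,T)$,
\begin{equation}
\|h-h_0\|_{H^4}+\cN\le\eta_1,\tag{15}
\end{equation}
where $\eta_1$ is small. The norms $\|\cdot\|_k$ with $k\le4$ are then uniformly
equivalent to the usual ones. The Sobolev, Poincar\'e and product inequalities
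hold with uniform constants. Eq.(14) also gives $\|z'\|_3\lesssim\cN$. We shall
prove that
\begin{equation}
\cN(t)\le C\cN(t_0)\,t^{-r},\tag{16}
\end{equation}
with $C$ independent of $T$.

This implies the theorem. We have $\cN(t_0)\lesssim\eta$, and integrating
$\partial_\tau h=2X$ gives $\|h-h_0\|_{H^4}\lesssim\eta$. For small $\eta$ this
improves eq.(15), so the solution continues for all time. Eq.(8) and the
convergence of $h$ in $H^4\subset C^2$ follow. If $n<1$, then $\Ric=Y/\ep\to0$.

By eq.(10), $x'\to0$, and so $t^2\ddot\ell/\ell\to n(n-1)=\lambda/\beta$.
Finally, $K$ is positive definite. Along a causal geodesic with spatial velocity
$V$, the second affine derivative of $t$ is $-g(KV,V)\le0$. So $t$ cannot reach
infinity in finite affine time, and the geodesic is future complete.

\medskip\noindent{\it The gravitational energy.} For $0\le k\le3$ let
$E_k=\|\nabla^{k+1}X\|^2+\|\nabla^kY\|^2$, and put
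$D=\|x\|_4+\|\nabla y\|_3+\|v\|_4$. We claim that
\begin{equation}
\tfrac12E_k'=-(3n-1)\|\nabla^{k+1}X\|^2+(1-n)\|\nabla^kY\|^2
+O(\cN D+\cN^3),\tag{17}
\end{equation}
uniformly in $\ep$. Apply $\nabla^{k+1}$ to eq.(9) and $\nabla^k$ to eq.(13).
Commuting with the prime costs $O(\cN^3)$. Spatial derivatives need to be
commuted only in terms that carry a factor $\ep$. This factor turns the resulting
$\nabla^i\Ric$, $i\le3$, into $\nabla^iY$, so these commutators also cost
$O(\cN^3)$.

The terms from $-\ep Y$ and $-\ep\Delta X$ cancel on integration by parts. The
only other term with a factor $\ep$ is handled by the Bianchi identity
$\dv Y=\frac12\nabla\tr Y$:
$$\ep(\nabla^kY,\nabla^k\nabla\nabla x)
=-\tfrac12\big(\nabla^{k+1}(\ep\,\tr Y),\nabla^{k+1}x\big)+O(\cN^3).$$
By eq.(11) this is $O(\cN D+\cN^3)$. So neither a derivative nor a power of $\ep$
is lost. The remaining linear sources are derivatives of $x$, $\delta$ and $v$ of
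orders $1$ to $4$, and they give $O(\cN D)$. This proves eq.(17).

\medskip\noindent{\it The fluid energy.} Suppose that $A^0w'+\ep A^I\nabla_Iw=J$
with $\|w\|_4+\|J\|_4\lesssim\cN$. Put $F_k[w]=(\nabla^kw,A^0\nabla^kw)$. Then,
for $0\le k\le4$,
\begin{equation}
\tfrac12F_k[w]'=(\nabla^kw,\nabla^kJ)+O(\cN^3).\tag{18}
\end{equation}
To see this, solve for $w'$, apply $\nabla^k$, pair with $A^0\nabla^kw$ and
integrate by parts. The matrices depend only on $v$. Every error therefore
contains a factor $v$, $v'$, $\ep\nabla v$, $\ep\,\Ric$ or $X$, or a derivative of
one of them, in a norm bounded by $\cN$.

\sect{5. THE ACCELERATING SOLUTION}

Let $\alpha=c^2/(\gamma\nu)$ and $W=\alpha\|x\|_4^2+\sum_{k\le4}F_k[z]$. Write
$(\cdot,\cdot)_4$ for the product associated with $\|\cdot\|_4$. Eqs.(10), (14)
and (18) give
\begin{equation}
\tfrac12W'=-\alpha(2n-1)\|x\|_4^2-2c(x,y)_4-b\|y\|_4^2-(4n-2)\|v\|_4^2
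+O(\cN^3).\tag{19}
\end{equation}
Eq.(9) gives
\begin{equation}
\tfrac12(\|X\|^2)'=-(3n-1)\|X\|^2+O(\ep\cN^2+\cN W^{1/2}+\cN^3).\tag{20}
\end{equation}
For a constant $L\ge1$ put $\cE=\|X\|^2+\sum_{k\le3}E_k+LW$. While $\ep$ is
bounded, $\cE$ is equivalent to $\cN^2$, and $\cE'\le C\cE$ for any $n$. This
proves eq.(16) on any fixed interval $[t_0,t_1]$. Here and in Section 6 we may
therefore start at a large time $t_1$.

Let $n>1$. In the variables $(\sqrt\alpha\,x,y)$, the quadratic form in eq.(19)
has the matrix
$$\begin{pmatrix}2n-1&\sqrt{(3\gamma-2)n}\\
\sqrt{(3\gamma-2)n}&3\gamma n-2\end{pmatrix}.$$
Its eigenvalues are $2n-2$ and $3\gamma n-1$. Hence
$\frac12W'\le-(2n-2)W+C\cN^3$.

The damping rate in eqs.(17) and (20) is at least $n-1$, and $D\lesssim W^{1/2}$.
Fix $r<r_1<n-1$. For large $L$, Young's inequality absorbs the terms
$\cN W^{1/2}$ and gives
$$\cE'\le-2r_1\cE+C(\ep+\cN)\cE .$$
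Since $\ep\to0$, we can take $t_1$ large and then $\eta_1$ small to get
$\cE'\le-2r\cE$. This proves eq.(16) for $\beta>3$.

\sect{6. THE DECELERATING SOLUTION}

Let $n_*<n<1$. Now $\ep\to\infty$, and the matrix above has the negative
eigenvalue $2n-2$. We remove this mode by using the topology, and we use the
oscillation of the waves to share out the damping. Assume $\ep\ge1$, so that
$\|\Ric\|_3\le\cN/\ep$ is small. A bar denotes the average with respect to $dV$.
Put
$$Z=\|x\|_4+\cN/\ep+\cN^2 ,$$
and note that $D\lesssim Z$. Two integrations by parts give, for any tensor,
\begin{equation}
\|\nabla^2\Phi\|\lesssim\|\Delta\Phi\|+\kappa^{1/2}\|\nabla\Phi\|+\kappa\|\Phi\|,
\qquad \kappa=\sup|\Ric| .\tag{21}
\end{equation}

\medskip\noindent{\it Harmonic forms.} Take three $h_0$-parallel orthonormal
one-forms. Let $\xi_a$ be the $h$-harmonic forms in their cohomology classes, and
put $f_{ab}=\xi_a\cdot\xi_b$. Harmonic forms minimize the $L^2$ norm in their
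class. So the matrix $\bar f$ and its inverse are uniformly bounded.

The Bochner formula $\Delta\xi_a=\Ric\,\xi_a$ and eq.(21) give
$\|\nabla\xi_a\|_1\lesssim\kappa^{1/2}$. Hence $|\xi_a|\lesssim1$ and
$\|\nabla f\|_{L^6}\lesssim\kappa^{1/2}$, and so
$\sup|f-\bar f|\lesssim\kappa^{1/2}$. The $\xi_a$ thus form a uniformly
nondegenerate frame. Since $\nabla\xi_a$ is symmetric,
$$2\nabla\xi_a(\xi_b,\xi_d)=\xi_d\cdot\nabla f_{ab}+\xi_b\cdot\nabla f_{ad}
-\xi_a\cdot\nabla f_{bd},$$
and therefore $|\nabla\xi|\lesssim|\nabla f|$. Now pair
$$\Delta f_{ab}=2\nabla\xi_a\cdot\nabla\xi_b+2\Ric(\xi_a,\xi_b)$$
with $f_{ab}-\bar f_{ab}$. This gives
$\|\nabla f\|^2\lesssim\kappa^{1/2}\|\nabla f\|^2+\|\nabla f\|\,\|\Ric\|$, so that
$\|\nabla f\|\lesssim\|\Ric\|$. It follows that
\begin{equation}
\int\Ric(\xi_a,\xi_b)\,dV=O(\|\Ric\|^2),\qquad
\int\tr\Ric\,dV=O(\|\Ric\|^2).\tag{22}
\end{equation}
The first relation is the integral of the equation for $\Delta f$. For the second,
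write $\tr\Ric=(f^{-1})^{ab}\Ric(\xi_a,\xi_b)$. Split $f^{-1}$ into its average and
a remainder, which is $O(\|\Ric\|)$ in $L^2$.

\medskip\noindent{\it The averages.} By eq.(22), the average of $\ep\,\tr Y$ is
$O(\cN^2)$. Eq.(11) then gives
\begin{equation}
\bar\delta=\gamma\bar x+O(\cN^2),\qquad \|y\|_4\lesssim Z .\tag{23}
\end{equation}
In eq.(10) we have $\|\delta-\bar\delta\|_4\lesssim\cN/\ep$. By eq.(23), the term
$-\nu(x,\bar\delta)$ is nonpositive up to $O(\cN^3)$. Thus
\begin{equation}
\tfrac12(\|x\|_4^2)'\le-(2n-1)\|x\|_4^2+C(\cN^2/\ep+\cN^3).\tag{24}
\end{equation}

Next let $q_{ab}=\int X(\xi_a,\xi_b)\,dV$. The form $\partial_\tau\xi_a$ is exact.
Differentiating the orthogonality of $\xi_a$ to exact forms gives
$\|\partial_\tau\xi_a\|\lesssim\cN$. In eq.(9), the term $\ep Y=\ep^2\Ric$
contributes only $O(\cN^2)$ to $q'$, by eq.(22). So
\begin{equation}
q'=-(3n-1)q+O(Z).\tag{25}
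\end{equation}
The Poincar\'e inequality for the functions $X(\xi_a,\xi_b)$ gives
$\|X\|\lesssim|q|+\|\nabla X\|+\kappa^{1/2}\|X\|_1$. The last term can be
absorbed, and so
\begin{equation}
\|X\|\lesssim|q|+\|\nabla X\| .\tag{26}
\end{equation}

\medskip\noindent{\it Gravitational waves.} For $0\le k\le3$ put
$U_k=\ep^{-1}(\nabla^kX,\nabla^kY)$. Eqs.(9) and (13) give
$$U_k'=-\|\nabla^kY\|^2+\|\nabla^{k+1}X\|^2+O(\cN Z).$$
Here we integrated by parts once in the terms with $\Delta X$ and
$\nabla\nabla x$. With eq.(17) we obtain
\begin{equation}
(\tfrac12E_k+nU_k)'=-(2n-1)E_k+O(\cN Z).\tag{27}
\end{equation}

\medskip\noindent{\it The fluid.} We must control $\ep v$ and $\ep\nabla y$.
Multiplying eq.(14) by $\ep$ produces the large source $-c\ep x$, which we remove
by shifting the velocity. Solve $\Delta\psi=x-\bar x$ with $\bar\psi=0$, and set
$$w=(\tilde y,\tilde v)=\big(\ep(y-\bar y),\ \ep v+\nabla\psi\big).$$

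The commutator $[\Delta,\nabla^k]$ acting on a function involves at most $k-1$
derivatives of $\Ric$. Eq.(21) and induction therefore give
$\|\nabla\psi\|_5\lesssim\|x\|_4$. Also
$$\Delta\psi'=x'-(\bar x)'+X*\nabla^2\psi+\nabla X*\nabla\psi ,$$
and $\|x'\|_4\lesssim Z$ by eqs.(10) and (23). Hence
$\|(\nabla\psi)'\|_4\lesssim Z$.

Substituting into eq.(14), we find
\begin{equation}
A^0w'+\ep A^I\nabla_Iw=(-b_1\tilde y,\,-b_2\tilde v)
+\big(m,\ (\nabla\psi)'+b_2\nabla\psi\big)+O(\cN^2)\tag{28}
\end{equation}
in $H^4$, where
$$b_1=(3\gamma+1)n-3,\qquad b_2=5n-3,\qquad
m=-\ep\big[(\bar y)'+b\bar y+c\bar x-\varphi(\bar y)\big].$$
The term $c\ep\Delta\psi$ has cancelled the nonconstant part of $-c\ep x$.

The remainder in eq.(28) consists of $\ep Bv$, of
$\ep(\varphi(y)-\varphi(\bar y))$, of $\ep(A^I-A^I|_{v=0})\nabla_I(0,\nabla\psi)$,
and of $A^0-I$ multiplied by $w$, $\nabla\psi$, $(\nabla\psi)'$ or $\ep(\bar y)'$.
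In each of these, any factor $\ep$ multiplies $v$ or $y-\bar y$. Each is therefore
$O(\cN^2)$.

The function $m$ depends only on time. Since $\tilde y$ and $\dv\tilde v$ have
zero average, averaging the first row of eq.(28) shows that $m=O(\cN^2)$. So
eq.(18) applies and gives
\begin{equation}
\tfrac12F_k[w]'=-b_1\|\nabla^k\tilde y\|^2-b_2\|\nabla^k\tilde v\|^2
+O(\cN Z).\tag{29}
\end{equation}

The condition $n>n_*$ says exactly that $b_2>0$ and $b_1+b_2>0$. As $b_1$ may be
negative, we introduce, for $1\le k\le4$,
$$V_k=(c\ep)^{-1}(\nabla^{k-1}\tilde v_I,\nabla^{k-1}\nabla_I\tilde y).$$
Eq.(28) gives $w'=-c\ep(\dv\tilde v,\nabla\tilde y)+O(\cN)$ in $H^3$. In $V_k'$,
move one derivative off $\tilde y'$ by parts. Then
$$V_k'=-\|\nabla^k\tilde y\|^2+\|\nabla^{k-1}\dv\tilde v\|^2+O(\cN^2/\ep).$$
Two further integrations by parts give
$\|\nabla^{k-1}\dv\tilde v\|^2\le\|\nabla^k\tilde v\|^2+C\kappa\cN^2+C\cN^3/\ep$.
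With $\vartheta=\max\{0,(b_2-b_1)/2\}$ we obtain
\begin{equation}
(\tfrac12F_k[w]+\vartheta V_k)'\le
-\min\{b_2,\tfrac12(b_1+b_2)\}\,\|\nabla^kw\|^2+C\cN Z .\tag{30}
\end{equation}

\medskip\noindent{\it The total energy.} Fix $r<r_2<r_1<r_*$ and set
$$\cE_1=\sum_{k=0}^3(\tfrac12E_k+nU_k)+\tfrac12|q|^2+\tfrac\omega2F_0[w]
+\sum_{k=1}^4(\tfrac12F_k[w]+\vartheta V_k).$$
Choose $\omega>0$ so small that $\omega(|b_1|+r_1)\|\tilde y\|^2$ is absorbed by
the spare damping in eq.(30) with $k=1$. This is possible by the Poincar\'e
inequality.

The corrections $U_k$ and $V_k$ are $O(\cN^2/\ep)$. By eqs.(23) and (26),
$\cE_1+\|x\|_4^2$ is thus equivalent to $\cN^2$ when $\ep$ is large and $\cN$ is
small. Eqs.(25), (27), (29) and (30) give
$$\cE_1'\le-2r_1\cE_1+C\cN\|x\|_4+C(\cN^2/\ep+\cN^3).$$
Let $\cE=\cE_1+L\|x\|_4^2$. For large $L$, eq.(24) and Young's inequality absorb
the term $\cN\|x\|_4$, and
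$$\cE'\le-2r_2\cE+C(\ep^{-1}+\cN)\cE .$$
Taking $t_1$ large and then $\eta_1$ small gives $\cE'\le-2r\cE$. This proves
eq.(16) and completes the proof of Theorem 2.\hfill$\square$

\sect{7. CONCLUSION}

With the covariant law (1), the main predictions for $\beta>3$ do not rest on
homogeneity or isotropy. For dust on the torus, the solution of [1] is the only
one with nonnegative density that reaches back to $t=0$. With pressure, all
nearby universes accelerate at late times, have $t>H^{-1}$ everywhere, and approach
the law $\Lambda=\beta\ddot\ell/\ell$.

The newly created matter acts as a drag on the old. The velocity is damped at the
rate $(4n-2)/t$ for every $\gamma$, so there is no counterpart of the instability
found for constant $\Lambda$ above $\gamma=4/3$. The same drag stabilizes
decelerating universes. Radiation, for example, is stable for $\beta<-3/4$, that
is, for $3/5<n<1$. Hence a positive $\Lambda$ does not force acceleration even
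among stable universes. It is the age of the Universe that selects $\beta>3$.

We have not treated the limiting case $n=1$. We have also not proved instability
for $n\le n_*$, and the sharpness of this threshold remains open.

\sect{REFERENCES}
\noindent
1- Arbab, A. I., 1999. {\it Cosmic acceleration with a positive cosmological
constant}, arXiv preprint; {\it Class. Quantum Grav.} {\bf 20}, 93 (2003)\\
2- Overduin, J. M., and Cooperstock, F. I., 1998. {\it Phys. Rev.} {\bf D58},
043506\\
3- Ray, S., Mukhopadhyay, U., and Meng, X.-H., 2004. astro-ph/0407295\\
4- Wands, D., De-Santiago, J., and Wang, Y., 2012. arXiv:1203.6776\\
5- Martinelli, M., et al., 2019. arXiv:1902.10694\\
6- Lim, E. A., Sawicki, I., and Vikman, A., 2010. {\it JCAP} {\bf 05}, 012\\
7- Chamseddine, A. H., Mukhanov, V., and Vikman, A., 2014. {\it JCAP} {\bf 06},
017\\
8- Dutta, J., et al., 2017. arXiv:1711.07290\\
9- Rodnianski, I., and Speck, J., 2013. {\it J. Eur. Math. Soc.} {\bf 15}, 2369;
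Speck, J., 2012. {\it Selecta Math.} {\bf 18}, 633\\
10- Had\v zi\'c, M., and Speck, J., 2015. {\it J. Hyperbolic Differ. Equ.}
{\bf 12}, 87\\
11- L\"ubbe, C., and Valiente Kroon, J. A., 2013. {\it Ann. Phys.} {\bf 328}, 1\\
12- Rendall, A. D., 2004. {\it Ann. Henri Poincar\'e} {\bf 5}, 1041\\
13- Oliynyk, T. A., 2024. {\it On the fractional density gradient blow-up
conjecture of Rendall}, {\it Commun. Math. Phys.} {\bf 405}\\
14- Beyer, F., Marshall, E., and Oliynyk, T. A., 2023. arXiv:2302.03159\\
15- Speck, J., 2012. arXiv:1201.1963\\
16- Fajman, D., Ofner, M., Oliynyk, T., and Wyatt, Z., 2025. arXiv:2501.12798\\
17- Ofner, M., and Oliynyk, T., 2026. arXiv:2609.38118\\
18- Bernhardt, L., 2025. {\it Future stability of solutions of the
Einstein-nonlinear scalar field system with decelerated expansion}, preprint\\
19- Bernhardt, L., Fajman, D., and Wyatt, Z., 2026. arXiv:2607.09326\\
20- Choquet-Bruhat, Y., and Moncrief, V., 2001. {\it Ann. Henri Poincar\'e}
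{\bf 2}, 1007\\
21- Andersson, L., and Galloway, G. J., 2002. {\it Adv. Theor. Math. Phys.}
{\bf 6}, 307\\
22- Kazdan, J. L., and Warner, F. W., 1975. {\it Proc. Sympos. Pure Math.}
{\bf 27}, Part 2, 309\\
23- Schoen, R., and Yau, S.-T., 1979. {\it Ann. Math.} {\bf 110}, 127\\
24- Choquet-Bruhat, Y., 2009. {\it General Relativity and the Einstein
Equations}, Oxford University Press
\end{document}
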